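# Mining Top-$K$ Frequent Itemsets in Few Passes: Tight Bounds Through Progressive Sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much memory is needed to mine the top-$K$ frequent itemsets of size at most $w$ with $p$ passes over $N$ transactions on $n$ items. Let $m$ be the number of itemsets of size at most $w$. Up to an arbitrarily small loss in the exponent and a factor polynomial in $n$, $K$ and $\log N$, the number of bits needed for an $\varepsilon$-approximation is
$$\min\left\{N^{1/p},\ \ \varepsilon^{-2/(2p-1)},\ \ 2^{(\log m)^{1/p}(\log K)^{1-1/p}}\right\}.$$
The first two terms are attained by a new progressive sampling algorithm. The lower bound holds for all randomized algorithms. It follows that no constant number of passes suffices for exact mining with memory polynomial in $n$ and the output size: for $n=K$, the worst case takes $\Theta(\log\log K)$ passes.

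When the transactions are in random order, progressive sampling finds the exact top-$K$ itemsets in a single pass with $(nK)^{O(\log\log K)}\log^{O(1)}N$ bits. We extend this algorithm to any number of passes and prove a matching lower bound for $n$ polynomially related to $K$.

## 1 Introduction

The *top-$K$ frequent itemsets* of a dataset are the $K$ sets of items contained in the largest numbers of its transactions. When the dataset does not fit in main memory, the cost of finding them is governed by the number of passes over the data and by the memory available during a pass. The classical methods sit at two extremes. Levelwise search keeps few candidates but makes one pass for each itemset size. Methods based on sampling or partitioning make very few passes, but their candidates can vastly outnumber the itemsets they report.

This raises a basic question: can an algorithm make a constant number of passes and still use memory polynomial in the size of its answer? We show that it cannot, and we determine the tradeoff between passes, memory and accuracy.

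### 1.1 Previous work

Apriori [1] is the standard levelwise algorithm. Partition [15] makes two passes. Toivonen's algorithm [16] mines a sample and then checks the result and its negative border against the data. Dynamic itemset counting [3] starts new counters in the middle of a pass. Combining several levels in one pass is folklore. Geerts, Goethals and Van den Bussche [7] bound the number of candidates this produces, and point out that the algorithms of [15, 16] can generate far too many. These works do not limit what an arbitrary algorithm can do.

Pietracaprina, Riondato, Upfal and Vandin [12] defined the notion of $\varepsilon$-approximation used here. They showed that $O(\varepsilon^{-2}\log m)$ random transactions suffice, and gave a progressive sampling algorithm whose main practical obstacle is the memory for its counters. Riondato and Upfal [14] replaced $\log m$ by a VC-dimension. In this approach the memory grows as $\varepsilon^{-2}$, so it gives no savings for exact mining. Trabold et al. [17] approximate the frequent itemsets of a random stream with memory proportional to the output.

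Liberty, Mitzenmacher, Thaler and Ullman [10] and Price [13] proved that a sample is an essentially optimal sketch for answering frequency queries about *arbitrary* itemsets. Campagna and Pagh [4] proved a one-pass lower bound for finding similar items. We know of no earlier tradeoff between passes and memory for frequent itemsets in terms of the output size.

Several of our tools come from elsewhere. Narrowing a search over successive passes goes back to Munro and Paterson [11], whose bound for selection is also $N^{1/p}$. Representing an itemset by a subset of nearly equal support is the idea behind free sets [2]. Our lower bounds reduce from tree pointer jumping, using geometrically decreasing weights and, for random order, random allocation, as in the lower bounds for selection in [5, 8]. Chakrabarti and Wirth [6] encoded this problem in nested sets with small intersections to study set cover. We need a different such family, in which small subsets are also few.

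### 1.2 Our contribution

Logarithms are to base 2. Define
$$\Psi=(\log m)^{1/p}(\log K)^{1-1/p},\qquad M=\min\left\{N^{1/p},\ \varepsilon^{-2/(2p-1)},\ 2^{\Psi}\right\}.$$
Let $S_p$ be the least memory with which $p$ passes yield an $\varepsilon$-approximation. Our main result (Theorems 1 and 2) is that for every $\gamma\in(0,1)$ there is a constant $C$ such that, for all values of the parameters,
$$M^{1-\gamma}(nK)^{-C}\ \le\ S_p\ \le\ M^{1+\gamma}(nK)^{C}\log N .$$
Thus the $\varepsilon^{-2}$ cost of sampling has the right exponent for one pass, and falls to $\varepsilon^{-2/3}$ with two passes and $\varepsilon^{-2/5}$ with three. For exact mining of very large datasets with $n=K$, the memory is roughly $K^{w^{1/p}}$.

The algorithmic difficulty is that superpolynomially many itemsets can be nearly tied with the $K$-th one, and a sample cannot rank them. We do not list them. We keep a small family of *anchors*, such that every top itemset contains an anchor of almost the same support, and we sample only the transactions on which the two can differ. Each pass reduces the number of such transactions, so the next pass can sample at a higher rate.

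Our second result (Theorems 3 and 4) concerns exact mining of a randomly ordered dataset. Let
$$s=\min\{w,\ \log N/\log(nK)\},\qquad J=\log(2+s).$$
Then $(nK)^{O(1+J/p)}\log^{O(1)}N$ bits suffice, and $K^{\Omega(J/p)}$ bits are necessary when $n\ge\sqrt K$ and $p$ is at most a small multiple of $J$. For one pass with $n=K$, $w=\lfloor\log K\rfloor$ and $N=K^w$, shuffling the data lowers the memory from $K^{\Theta(\log K)}$ to $K^{\Theta(\log\log K)}$.

Section 2 fixes the model and states two facts. Sections 3 and 4 prove the upper and lower bounds for arbitrary order. Section 5 treats random order, and Section 6 concludes.

## 2 Preliminaries

A dataset $\mathcal D$ is a sequence of $N\ge2$ subsets of a set $\mathcal I$ of $n$ items. The *support* $\sigma(x)$ of $x\subseteq\mathcal I$ is the number of transactions containing $x$. There are $m=\sum_{i=1}^w\binom ni$ nonempty itemsets of size at most $w$, and we assume $2\le K\le m$.

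The *canonical order* sorts itemsets by decreasing support, then by increasing size, then lexicographically. Let $\mathcal T$ consist of the first $K$ nonempty itemsets of size at most $w$, and let $\sigma^{(K)}$ be the least support in $\mathcal T$. The family $\mathcal T_0=\mathcal T\cup\{\emptyset\}$ is closed under subsets, so its members have size at most $\log(K+1)$. Larger values of $w$ therefore do not change $\mathcal T$, and we assume throughout that $w\le\min\{n,\log(K+1)\}$.

**Definition 1** ([12], stated for supports). *For $\varepsilon\in(0,1)$, an $\varepsilon$-approximation is a family $W$ of at least $K$ nonempty itemsets of size at most $w$, with estimates $\hat\sigma(x)$, such that:*

**P1:** *$\sigma(x)\ge\sigma^{(K)}-\varepsilon N$ for every $x\in W$;*

**P2:** *$\sigma(x)<\sigma^{(K)}+\varepsilon N$ for every nonempty $x\notin W$ of size at most $w$;*

**P3:** *$|\hat\sigma(x)-\sigma(x)|\le\varepsilon N$ for every $x\in W$.*

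*Exact mining* is the case $\varepsilon=1/(3N)$, for which $M=\min\{N^{1/p},2^\Psi\}$. A $p$-pass algorithm knows the parameters, reads $\mathcal D$ in the same order $p$ times, and then produces its output from its memory. It must succeed with probability at least $3/4$.

For $x\subseteq y$, the *loss* $d(x,y)=\sigma(x)-\sigma(y)$ counts the transactions that contain $x$ but not $y$. We write $\sigma_{\mathcal S}$ and $d_{\mathcal S}$ for supports and losses in a subsequence $\mathcal S$. A *sample of rate $\rho$* either keeps each transaction independently with probability $\rho$, or is a uniformly random set of $\rho N$ transactions. It is *$a$-accurate* if
$$\left|\sqrt{d_{\mathcal S}(x,y)}-\sqrt{\rho\, d(x,y)}\right|\le a\qquad\text{for all }x\subseteq y\subseteq\mathcal I .$$

**Fact 1.** *A sample fails to be $a$-accurate with probability at most $2\cdot3^ne^{-a^2}$.*

*Proof.* The variable $d_{\mathcal S}(x,y)$ is binomial or hypergeometric with mean $\mu=\rho\,d(x,y)$. In both cases [9], its tail beyond $t$, on either side of $\mu$, has probability at most $\exp(-(t\ln(t/\mu)-t+\mu))$. Applying $\ln z\le z-1$ to $z=\sqrt{\mu/t}$ gives $t\ln(t/\mu)-t+\mu\ge(\sqrt t-\sqrt\mu)^2$. There are $3^n$ pairs $x\subseteq y$. □

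In *tree pointer jumping*, each internal node of a complete $F$-ary tree of depth $p$ points to one of its children, and each leaf holds a bit. There are $p+1$ players, each knowing the data at one depth. In each round they broadcast one message each, in order from the leaves to the root. The last player must announce the bit reached by following the pointers from the root.

**Fact 2** (Chakrabarti, Cormode and McGregor [5]). *A randomized $p$-round protocol for this problem with error at most $1/3$ communicates $\Omega(F/p^2)$ bits, even with public coins.*

Suppose that the players solve the problem by feeding their own transactions to a $p$-pass algorithm and handing on its memory. They send at most $p(p+1)$ messages, so the memory must be $\Omega(F/p^4)$ bits.

## 3 Upper bound on the memory

Throughout, let $\lambda=(\log m/\log K)^{1/p}\ge1$, so that $\Psi=\lambda\log K$.

### 3.1 Combining levels

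The term $2^\Psi$ comes from combining levels at the right rate.

**Lemma 1.** *The family $\mathcal T$ and its supports can be found deterministically in $p$ passes with $2^\Psi(nK)^{O(1)}\log N$ bits.*

*Proof.* Let $\hat r=w\lambda^{1-p}$, $r=\lceil\hat r\rceil$ and $b=\lceil\lambda\rceil$. The first pass counts all nonempty itemsets of size at most $r$. After each pass, keep the first $K$ counted itemsets in canonical order. The next pass counts all unions of at most $b$ kept itemsets that have size at most $w$.

A member of $\mathcal T$ is kept whenever it is counted, and $\mathcal T_0$ is closed under subsets. By induction, all members of $\mathcal T$ of size at most $rb^{j-1}$ are kept after pass $j$. Since $rb^{p-1}\ge w$, the last pass finds $\mathcal T$.

Each pass after the first needs at most $K^b\le K2^\Psi$ counters. The first needs at most
$$(en/r)^r\le en\,(n/w)^{\hat r}(ew/\hat r)^{\hat r}\le en\cdot m^{\hat r/w}e^{w}.$$
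Here $m^{\hat r/w}=2^\Psi$ and $e^w\le(K+1)^2$. □

### 3.2 Anchors

Let $\mathcal G$ be a family of itemsets of size at most $w$, called *anchors*. It is a *$\Delta$-cover* if every $y\in\mathcal T_0$ contains an anchor $x$ with $d(x,y)\le\Delta$. For example, $\{\emptyset\}$ is an $N$-cover. If the supports of the anchors are known, we may *prune* $\mathcal G$ to its first $K+1$ members in canonical order. Pruning retains $\mathcal G\cap\mathcal T_0$, so it preserves covers.

**Summaries.** The *summary* of a sequence $\mathcal S$ with anchors $\mathcal G$ and capacity $L$ stores two things for each $x\in\mathcal G$:

- the support $\sigma_{\mathcal S}(x)$;
- for each item $i$, a list of the first $L$ transactions of $\mathcal S$ that contain $x$ but not $i$.

It takes $O(|\mathcal G|(n^2L+\log N))$ bits and is built in one pass.

Let $y\supseteq x$. If the list of some $i\in y$ is full, then $d_{\mathcal S}(x,y)\ge L$. Otherwise all these lists are complete, and we obtain $d_{\mathcal S}(x,y)$ by counting each transaction in the list of the first item of $y$ that it lacks. We say that $y$ is *resolved* by $x$ if $d_{\mathcal S}(x,y)<L$. The summary tells us whether this happens and, if so, gives $\sigma_{\mathcal S}(y)$. In that case every set between $x$ and $y$ is also resolved.

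**Greedy search.** A *greedy search from $z$* starts with $A=\{z\}$. A *neighbor* is a set $u\cup\{i\}\notin A$ of size at most $w$, with $u\in A$. In each of $K$ steps the search scores the neighbors and adds the best one to $A$, stopping early if there is none. As long as a set $y\supseteq z$ of size at most $w$ is outside $A$, some neighbor is a subset of $y$.

Let $\Gamma(z)$ consist of $z$ and all sets that were ever neighbors. Then $|\Gamma(z)|\le G$, where $G=(K+1)(n+1)$.

An *estimator with error $\alpha$* receives requests $(x,y)$ with $x\subseteq y$. It either answers with a number within $\alpha$ of $\sqrt{d(x,y)}$ or declines, in which case we use the value $\infty$. An $a$-accurate sample of rate $\rho$ gives the estimator $\sqrt{d_{\mathcal S}(x,y)/\rho}$, with error $a/\sqrt\rho$.

**Lemma 2.** *Run a greedy search from $z$ that prefers the neighbor $u$ with the smallest estimate for $(z,u)$. Let $z\subseteq y\in\mathcal T_0$, and suppose that all requests $(z,u)$ with $u\subseteq y$ are answered. Then some $z'\in\Gamma(z)$ satisfies $z\subseteq z'\subseteq y$ and*
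$$d(z',y)\le4\alpha\sqrt{d(z,y)} .$$

*Proof.* If $y$ ends up in $A$, take $z'=y$. Otherwise $y\in\mathcal T$, and the search added $K$ nonempty itemsets other than $y$. One of them, say $u$, is not in $\mathcal T$. Hence $\sigma(u)\le\sigma(y)$, that is, $d(z,u)\ge d(z,y)$.

When $u$ was added, some neighbor $z'\subseteq y$ had a finite score no smaller than that of $u$. Therefore $\sqrt{d(z,z')}\ge\sqrt{d(z,u)}-2\alpha\ge\sqrt{d(z,y)}-2\alpha$, and
$$d(z',y)=\Big(\sqrt{d(z,y)}-\sqrt{d(z,z')}\Big)\Big(\sqrt{d(z,y)}+\sqrt{d(z,z')}\Big)\le4\alpha\sqrt{d(z,y)} .\qquad\square$$

A *shrinking step* replaces $\mathcal G$ by $\bigcup_{z\in\mathcal G}\Gamma(z)$. If the requests needed by Lemma 2 are answered, then $h$ such steps multiply $|\mathcal G|$ by at most $G^h$ and turn a $\Delta$-cover into a $\Delta'$-cover, where
$$\Delta'=16\alpha^2\left(\frac{\Delta}{16\alpha^2}\right)^{2^{-h}}.\tag{1}$$

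### 3.3 The progressive sampling algorithm

Levelwise search finds $\mathcal T$ in $w$ passes with $O(nK)$ counters, so we may assume $p\le w$. Fix an integer $h\ge1$ and put
$$a^2=\ln(8p\cdot3^n),\qquad B=16a^2,\qquad R_0=\min\{N^{1/p},\,9\varepsilon^{-2/(2p-1)}\},\qquad R=R_0^{1/(1-2^{-h})},$$
$$L=\lceil2BR\rceil,\qquad\Delta_j=N/R_0^{\,j-1},\qquad\rho_j=\min\{1,BR/\Delta_j\}.$$

**Algorithm 1.** Start with $\mathcal G=\{\emptyset\}$. For $j=1,\dots,p$:

1. In one pass, count $\sigma(x)$ for all $x\in\mathcal G$, and build the summary of a fresh sample $\mathcal S$ of rate $\rho_j$, with anchors $\mathcal G$ and capacity $L$.
2. If $j=p$ or $\rho_j=1$, finish as follows. For a resolved set $u$, let $\hat\sigma(u)=\sigma(x)-d_{\mathcal S}(x,u)/\rho_j$, where $x$ is the first anchor that resolves $u$. For any other set, let $\hat\sigma(u)=-\infty$. Run a greedy search from $\emptyset$ that prefers large $\hat\sigma$, and return the $K$ sets it adds, with their estimates.
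3. Otherwise prune $\mathcal G$ and apply $h$ shrinking steps. Use the estimator given by $\mathcal S$, declining a request unless both sets are resolved.

**Theorem 1.** *For every $\gamma\in(0,1)$ there is a constant $C$ such that $S_p\le M^{1+\gamma}(nK)^C\log N$.*

*Proof.* If $M=2^\Psi$, use Lemma 1. Otherwise run Algorithm 1 with $h=\lceil\log(2/\gamma)\rceil$. Then $R\le(9M)^{1+\gamma}$, and there are never more than $(K+1)G^h$ anchors. This gives the memory bound. By Fact 1, all samples are $a$-accurate with probability at least $3/4$, and we assume that they are.

We claim that $\mathcal G$ is a $\Delta_j$-cover at the start of pass $j$. This holds for $j=1$. Suppose it holds for $j$, and let $x$ be an anchor of $y\in\mathcal T_0$ with $d(x,y)\le\Delta_j$. Then
$$d_{\mathcal S}(x,y)\le(\sqrt{BR}+a)^2\le\tfrac{25}{16}BR<L,$$
so all sets between $x$ and $y$ are resolved. Successive applications of Lemma 2 move the anchor of $y$ only among these sets, so the requests they need are answered. In step 3 we have $16\alpha^2=B/\rho_j=\Delta_j/R$. Thus (1) gives $\Delta'=\Delta_j/R_0=\Delta_{j+1}$, proving the claim.

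In particular, all of $\mathcal T$ is resolved when step 2 is executed. We show that every finite estimate has error at most $\eta=\varepsilon N/3$. If $\rho_j=1$, the error is zero. Otherwise $j=p$ and $R_0=9\varepsilon^{-2/(2p-1)}$, because $R_0=N^{1/p}$ would give $\Delta_p=R_0$ and $\rho_p=1$. If $x$ resolves $u$, then $d_{\mathcal S}(x,u)<2BR$. By accuracy,
$$|\hat\sigma(u)-\sigma(u)|\le\frac{a(2\sqrt{2BR}+a)}{\rho_p}\le\frac{B\sqrt R}{\rho_p}=\frac{\Delta_p}{\sqrt R}\le\frac{N}{R_0^{\,p-1/2}}\le\eta .$$

At each step of the final search some member of $\mathcal T$ is outside $A$, so some neighbor belongs to $\mathcal T$. The chosen set therefore has a finite estimate and support at least $\sigma^{(K)}-2\eta$. This proves **P1** and **P3**.

If $y\in\mathcal T$ is never chosen, then at every step some subset of $y$ is a neighbor. All $K$ chosen sets then have support at least $\sigma(y)-2\eta$. One of them has support at most $\sigma^{(K)}$, so $\sigma(y)\le\sigma^{(K)}+2\eta$. Itemsets outside $\mathcal T$ have support at most $\sigma^{(K)}$, and **P2** follows. □

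Both algorithms run in time polynomial in $N$ and in their memory bound.

## 4 Lower bound on the memory

We encode tree pointer jumping in a dataset in which fewer than $K$ itemsets are frequent. This requires a tree of nested sets in which siblings have small intersections, while each set has few small subsets.

**Lemma 3.** *For every $\gamma\in(0,1)$ there is $c\ge2$ with the following property. Suppose that $\Psi\ge c\log(nK)$ and $2\le F\le2^{(1-\gamma)\Psi}$. Then $p\le2+\log\log K$, and there are integers $1\le r_1\le\dots\le r_p\le w$ and sets $X_v\subseteq\mathcal I$, one for each node of the complete $F$-ary tree of depth $p$, such that:*

1. *the set of a node is contained in that of its parent, all sets at depth $j$ have the same size $n_j$, and $n_p=r_p$;*
2. *the sets of two siblings at depth $j$ share fewer than $r_j$ items;*
3. *$\sum_{j=1}^p\sum_{i=0}^{r_j}\binom{n_j}{i}<K$.*

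*Proof.* We take $c$ large in terms of $\gamma$. For $1\le j\le p$, put $\hat r_j=w\lambda^{j-p}$ and $\kappa_j=\Psi/\hat r_j$. Since $m\le n^w$ and $w\le2\log K$, the hypothesis gives
$$\lambda\ge c,\qquad\hat r_j\ge\hat r_1=\frac{w\Psi}{\log m}\ge c,\qquad\kappa_j\ge\frac\Psi w\ge\frac c2,\qquad\log K\ge\frac w2\ge\frac c2 .$$
Also $\lambda^{p-1}=w/\hat r_1\le w$, so $p\le2+\log\log K$. Define
$$r_j=\lfloor\hat r_j\rfloor-2,\qquad q_j=\lfloor2^{(1-\gamma/2)\kappa_j}\rfloor,\qquad n_j=r_p\,q_{j+1}\cdots q_p\quad(0\le j\le p).$$
The $\kappa_j$ decrease geometrically with ratio $1/\lambda$. Hence
$$\log(n_j/w)\le(1-\gamma/3)\,\kappa_{j+1}\qquad(0\le j<p).\tag{2}$$
Since $\kappa_1=(\log m)/w\le\log(en/w)$ and $\gamma\kappa_1/3\ge\log e$, this gives $n_0\le n$. Let the root have any set of $n_0$ items.

We next prove property 3. For $1\le j<p$ we have $r_j\le\hat r_j\le n_j$ and $\hat r_j\kappa_{j+1}=\log K$. Put $t=\lambda^{p-j}\ge c$. By (2),
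$$\log\sum_{i=0}^{r_j}\binom{n_j}{i}\le\hat r_j\log\frac{en_j}{\hat r_j}\le w\,\frac{\log(et)}{t}+\Big(1-\frac\gamma3\Big)\log K\le\Big(1-\frac\gamma6\Big)\log K .$$
These levels contribute at most $pK^{1-\gamma/6}\le K/2$ in total. The last level contributes $2^{w-2}<K/2$.

It remains to construct the children of a node $v$ at depth $j-1$. Identify $X_v$ with $[n_j]\times[q_j]$. The children will be graphs of words in $[q_j]^{n_j}$, any two of which agree in fewer than $r_j$ positions. A given word agrees in at least $r_j$ positions with at most $\binom{n_j}{r_j}q_j^{n_j-r_j}$ words. By property 3, the greedy (Gilbert–Varshamov) construction therefore yields at least $q_j^{r_j}/K$ suitable words. This is at least $F$, because
$$r_j\log q_j\ge(\hat r_j-3)\big((1-\gamma/2)\kappa_j-1\big)\ge(1-\gamma/2-5/c)\Psi\ge(1-\gamma+1/c)\Psi\ge\log(FK).\qquad\square$$

**Theorem 2.** *For every $\gamma\in(0,1)$ there is a constant $C$ such that $S_p\ge M^{1-\gamma}(nK)^{-C}$.*

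*Proof.* Let $Q=200K^2(n+5)$ and $F=\lfloor M^{1-\gamma}/(2Q)\rfloor$. If $F<2$ or $\Psi<c\log(nK)$, the claim is trivial for large $C$. Otherwise take the sets of Lemma 3. We show that $S_p=\Omega(F/p^4)$, which suffices since $p\le2+\log\log K$. Put
$$r=r_p,\qquad\mu=QF,\qquad\beta=(2F(n+5))^{-1/2},\qquad g=2^{-r}\beta\mu,\qquad\omega_j=(2F)^{p-j}\mu,\qquad\theta=\sum_{j=1}^p\omega_j .$$

*The dataset.* Consider an instance of tree pointer jumping with leaf values $z_u\in\{\pm1\}$, and let $v_0,\dots,v_p$ be the path followed from the root. The players attach transactions to nodes. Every transaction attached to $v$ is a subset of $X_v$.

If a node $v$ at depth $j-1$ points to $u$, its player attaches $\omega_j$ copies of $X_u$ to $v$.

The leaf player uses independent public random signs $\xi_u$. To each node $v$ at depth $p-1$ he attaches $\mu$ independent transactions $\tau\subseteq X_v$, drawn from
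$$\phi_v(\tau)=2^{-|X_v|}\Big(1+\beta\sum_{u\text{ child of }v}z_u\xi_u(-1)^{|X_u\setminus\tau|}\Big).$$
These values sum to 1. If one of them is negative, he uses the uniform distribution on subsets of $X_v$ instead.

By induction from the bottom, a node at depth $j-1$ and its descendants carry $2\omega_j$ transactions in total. The whole tree thus carries $N_0=Q(2F)^p\le M^p\le N$ transactions. Repeat each of them $t=\lfloor N/N_0\rfloor$ times, and pad with empty transactions to length $N$.

From now on we measure supports in units of $t$. The allowed error is then $\varepsilon N/t\le2\varepsilon N_0$. We have
$$\varepsilon\le M^{-(p-1/2)}\le\frac1{\sqrt Q\,(2F)^{p-1/2}},\qquad\frac g{N_0}\ge\frac1{2K\sqrt{n+5}\,(2F)^{p-1/2}},$$
so the allowed error is less than $g/2$.

*Few itemsets are frequent.* Let $\mathcal H$ consist of all subsets of $X_{v_p}$ and, for $1\le j<p$, all subsets of $X_{v_j}$ of size less than $r_j$. By property 3, $|\mathcal H|<K$. We claim that every nonempty $x\notin\mathcal H$ has $\sigma(x)\le\theta$.

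We may assume $x\subseteq X_{v_0}$. Let $j$ be the largest index with $x\subseteq X_{v_j}$. Then $j<p$, and $|x|\ge r_i$ for all $1\le i\le j$. By property 2, $x$ is not contained in the set of any sibling of $v_1,\dots,v_j$.

Thus $x$ can occur only in transactions attached to $v_0,\dots,v_{j-1}$, which number $\omega_1+\dots+\omega_j$, or in those attached to the subtree of $v_j$. The latter number $2\omega_{j+1}$, and half of them are copies of $X_{v_{j+1}}$, which does not contain $x$. Hence $\sigma(x)\le\omega_1+\dots+\omega_{j+1}\le\theta$, as claimed.

It follows that $\sigma^{(K)}\le\theta$. It also follows that the set of every leaf other than $v_p$ has support at most $\theta$, since properties 1 and 2 place it outside $\mathcal H$.

*Recovering the answer.* Let $x^*=X_{v_p}$. By property 2, $\sigma(x^*)=\theta+Y$, where $Y$ counts the leaf player's transactions at $v_{p-1}$ that contain $x^*$.

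By Hoeffding's inequality and a union bound, $\phi_{v_{p-1}}$ takes a negative value with probability at most $2^ne^{-1/(2F\beta^2)}\le e^{-5}$. Suppose it does not. Over the sets $\tau\supseteq x^*$, the sign $(-1)^{|X_u\setminus\tau|}$ equals 1 for $u=v_p$ and averages to zero for every other child $u$. Therefore $Y$ is binomial with mean
$$2^{-r}\mu\,(1+\beta z_{v_p}\xi_{v_p})=g/\beta+g\,z_{v_p}\xi_{v_p}.$$
By Chebyshev's inequality, $Y$ deviates from its mean by more than $g/2$ with probability at most $\mu/g^2=4^r/(100K^2)\le1/100$.

Suppose that this does not happen either, and that the algorithm succeeds. Since $1/\beta>5$, we have $\sigma(x^*)>\theta+3g$. By **P2**, $x^*$ is in the output. By **P3**, it is the only leaf set with an estimate above $\theta+g$, so the last player learns $v_p$. The estimate differs from $\theta+g/\beta+g\,z_{v_p}\xi_{v_p}$ by less than $g$, so he also learns $z_{v_p}$.

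The total error is at most $1/4+e^{-5}+1/100<1/3$. Fact 2 gives $S_p=\Omega(F/p^4)$. □

The decoder uses only itemsets of support above a known threshold, and there are fewer than $K$ of them. Theorem 2 therefore also applies to the classical problem of listing all itemsets above a given threshold with their supports, where $K$ is a bound on the output size. Theorem 1 applies to that problem as well, by discarding part of the exact top $K$.

## 5 Randomly ordered datasets

In this section the transactions are permuted uniformly at random before the first pass, and the task is exact mining. Every fixed block of positions is then a sample. Recall that $s=\min\{w,\log N/\log(nK)\}$ and $J=\log(2+s)$.

### 5.1 Algorithm

The number of shrinking steps needed grows with $N$. We first give a second way to improve a cover, whose number of steps depends only on $w$.

Fix an estimator with error $\alpha\ge1$ that answers every request $(x,y)$ with $y\in\mathcal T_0$. Let
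$$d_r(y)=\min\{d(u,y):u\subseteq y,\ |u|\le r\}.$$
A family has *reach $r$* if every $y\in\mathcal T_0$ contains an anchor $x$ with $d(x,y)\le\max\{256\alpha^2,d_r(y)\}$. The itemsets of size at most 1 have reach 1. A family of reach at least $w$ is a $256\alpha^2$-cover. Pruning preserves reach.

**Lemma 4.** *From a family $\mathcal G$ of reach $r$, one can compute a family of reach $2r$ and size at most $G^3|\mathcal G|$. The computation uses at most $3K$ successive batches of $|\mathcal G|(nK)^{O(1)}$ requests.*

*Proof.* Compute $\Gamma(z)$ for all $z\in\mathcal G$, in $K$ batches. For $x\in\Gamma(z)$, say that $u$ *beats* $x$ if the requests $(u,x\cup u)$ and $(x,x\cup u)$ are both answered and the first answer exceeds the second by more than $2\alpha$. This implies $\sigma(u)>\sigma(x)$.

For all such $x$ in parallel, search level by level from $\emptyset$ for sets of size at most $\min\{r,w\}$ that beat $x$, extending only sets that do. Abandon $x$ if more than $K+1$ are found. This takes at most $w+1\le2K$ batches. For each $x$ not abandoned, add to $\mathcal G$ all unions of two found sets that have size at most $w$. The new family has size at most $|\mathcal G|(1+G(K+1)^2)\le G^3|\mathcal G|$.

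Let $y\in\mathcal T_0$, and let $z$ be its anchor in the definition of reach $r$. If $d(z,y)\le256\alpha^2$, then $z$ still serves. Otherwise $D=d_r(y)\ge d(z,y)>256\alpha^2$, and Lemma 2 gives $x\in\Gamma(z)$ with $x\subseteq y$ and $d(x,y)\le4\alpha\sqrt D\le D/4$.

For every $u\subseteq y$ with $|u|\le r$,
$$d(x,x\cup u)\le D/4,\qquad d(u,x\cup u)=d(u,y)-d(x\cup u,y)\ge3D/4 .$$
The square roots of these losses differ by at least $(\sqrt3-1)\sqrt D/2>4\alpha$, so $u$ beats $x$. Moreover $x\in\mathcal T_0$, so every set of size at most $w$ that beats $x$ lies in $\mathcal T_0$. Hence $x$ is not abandoned.

The search thus finds all subsets of $y$ of size at most $r$. Their pairwise unions include a set attaining $d_{2r}(y)$. □

We can now obtain a $256\alpha^2nK$-cover in $\lceil J\rceil$ steps. If $s=w$, apply Lemma 4 repeatedly, starting from the itemsets of size at most 1. Otherwise apply shrinking steps starting from $\{\emptyset\}$, and use (1) with $N^{2^{-J}}\le nK$. We call this sequence of steps *the schedule*. Each step takes at most $3K$ batches and multiplies the number of anchors by at most $G^3$. Additional steps and intermediate pruning preserve the guarantee.

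**Theorem 3.** *In random order, exact mining can be done in $p$ passes with $(nK)^{O(1+J/p)}\log^{O(1)}N$ bits.*

*Proof.* The algorithms below use $O(\log N+KJ)$ fixed blocks of positions. By Fact 1, there is $a\ge1$ with $a^2=O(n+\log K+\log\log N)$ such that all these blocks are $a$-accurate with probability at least $3/4$. Assume that they are. Accuracy holds for all pairs of itemsets at once, so adaptive requests cause no difficulty.

*One pass.* Cut the dataset into segments ending at positions $1,2,4,\dots,N$. Keep a summary of every segment, with capacity $L=\lceil300a^2nK\rceil$. We maintain the invariant that every summary resolves all of $\mathcal T_0$. For the first segment, the single anchor $\emptyset$ suffices.

Suppose the segments read so far form a prefix of rate $\rho$. The support in this prefix is known for every set that is resolved in all the summaries, and these sets include $\mathcal T_0$. This gives an estimator with error $\alpha=a/\sqrt\rho$ that answers every request $(x,y)$ with $y\in\mathcal T_0$.

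Run the whole schedule in memory, and use the resulting $256\alpha^2nK$-cover as the anchors for the next segment $\mathcal S$. That segment has rate at most $\rho$, so every $y\in\mathcal T_0$ contains an anchor $x$ with
$$d_{\mathcal S}(x,y)\le\big(16a\sqrt{nK}+a\big)^2<L .$$
The invariant is preserved.

At the end, the exact support is known for every set resolved in all segments, including all of $\mathcal T$. The final greedy search of Algorithm 1 then solves the problem with error zero. There are $O(\log N)$ summaries, each with $(nK)^{O(J)}$ anchors. This proves the theorem for $p\le2$.

*Several passes.* Let $p\ge3$, $p'=\lfloor(p-1)/2\rfloor$ and $h=\lceil J/p'\rceil$. If $N<3Kh$, store the dataset. Otherwise use $3Kh$ consecutive blocks of length $\lfloor N/(3Kh)\rfloor$. Counting within one block answers one batch of requests, with error $\alpha=a\sqrt{6Kh}$.

Run $p'$ phases of two passes each. The first pass of a phase performs $h$ steps of the schedule. The second counts the anchors exactly and prunes them. There are never more than $(nK)^{O(h)}$ anchors, and the result is a $256\alpha^2nK$-cover.

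In a last pass, summarize the entire dataset with capacity $\lfloor256\alpha^2nK\rfloor+1$. This resolves all of $\mathcal T$, and we finish as before. Since $h=O(1+J/p)$, the memory bound follows. □

### 5.2 Lower bound

**Theorem 4.** *There is a constant $c_0>0$ such that, if $n\ge\sqrt K$ and $p\le c_0J$, then exact mining in random order with $p$ passes requires $K^{\Omega(J/p)}$ bits.*

*Proof.* For small $c_0$, the hypothesis forces $s$ and $K$ to be large. Let $k=\lfloor\sqrt K\rfloor$ and $w_0=\lfloor s/3\rfloor\le\log(k+1)$. Let $c$ be the constant of Lemma 3 for $\gamma=1/2$, and put
$$\ell_0=\frac{\log(w_0/2)}{\log(2c)},\qquad b=\left\lfloor\frac{\ell_0-1}{p}\right\rfloor,\qquad\ell=pb+1 .$$
For small $c_0$ we have $b\ge1$ and $b=\Omega(J/p)$.

Apply Lemma 3 with $(n,K,w,p)$ replaced by $(k,k,w_0,\ell)$ and with $F=k$. Its hypotheses hold: the number of itemsets is at least $k^{w_0/2}$, so the corresponding $\Psi$ is at least $(w_0/2)^{1/\ell}\log k\ge2c\log k$.

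*The dataset.* Consider tree pointer jumping of depth $p$ with fan-out $k^b$, and identify its nodes with our nodes at depths $0,b,\dots,pb$. A pointer *marks* the $b$ nodes on the path to its target, excluding its source. A bit at a node of depth $pb$ marks the first or the second child of that node.

Every node has at most one marked child. The marked path $v_0,\dots,v_\ell$ from the root ends at a leaf that determines the answer. The number of nodes marked by each player at each depth does not depend on the input.

Define $g_\ell=1$ and, for $j=\ell,\dots,1$,
$$\Lambda_j=100\,\ell^3k^{2j}g_j^2,\qquad g_{j-1}=g_j+k^j(\Lambda_j+g_j).$$
Every node $v$ at depth $j\ge1$ contributes $\Lambda_j$ *background* copies of $X_v$, and $g_j$ *extra* copies if it is marked. By induction, the nodes of depth greater than $j$ contribute fewer than $g_j$ transactions in total.

For large $k$ we have $g_{j-1}\le k^{4\ell}g_j^2$. Since $4^\ell\le w_0/2\le s$, it follows that
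$$g_0\le k^{4\ell2^\ell}\le K^{4^\ell}\le K^s\le N .$$
Pad the dataset to length $N$ with empty background transactions.

*Recovering the answer.* Let $\theta=\sum_{j=1}^\ell(\Lambda_j+g_j)$, which is the support of $X_{v_\ell}$. Let $\mathcal H$ consist of the subsets of $X_{v_\ell}$ and, for each $j$ and each child $u$ of $v_{j-1}$, the subsets of $X_u$ of size less than $r_j$. By property 3 of Lemma 3, $|\mathcal H|<k^2\le K$.

Let $x\notin\mathcal H$ be a nonempty subset of $X_{v_0}$, and let $j<\ell$ be the largest index with $x\subseteq X_{v_j}$. By property 2, at depths $1,\dots,j$ only the nodes $v_1,\dots,v_j$ have sets containing $x$. At depth $j+1$ at most one node does, and it is an unmarked child of $v_j$. Deeper nodes contribute fewer than $g_{j+1}$ transactions. Hence $\sigma(x)<\theta$.

Thus $\sigma^{(K)}<\theta$. An exact output must contain $X_{v_\ell}$, and this is the only leaf set with support $\theta$. The output therefore determines the answer.

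*Simulating random order.* Let $P=p+1\le\ell$. Suppose every transaction were assigned independently to a uniformly random player, and every player shuffled his share. The concatenation of the shares would then be uniformly ordered.

The players assign the background transactions in this way, using public coins. The extra copies stay with the player who marked the node. We bound the total variation distance between this process and the ideal one.

Suppose $\Lambda$ copies of a transaction are assigned at random, and one more is given to a fixed player $i$. Compare the resulting vector of counts with a random assignment of all $\Lambda+1$ copies. The likelihood ratio is $PZ_i/(\Lambda+1)$, where $Z_i$ is the count of player $i$. Under random assignment this ratio has mean 1 and variance at most $P/(\Lambda+1)$. The total variation distance is therefore at most $\frac12\sqrt{P/\Lambda}$.

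Reassigning the extra copies one at a time bounds the overall distance by
$$\sum_{j=1}^{\ell}k^jg_j\cdot\frac12\sqrt{\frac{\ell}{\Lambda_j}}=\frac1{20}.$$
The protocol errs with probability at most $1/4+1/20<1/3$. By Fact 2, the memory is $\Omega(k^b/p^4)$. Since $p\le J=O(\log\log K)$, this is $K^{\Omega(J/p)}$. □

The four theorems determine the number of passes needed with polynomial memory.

**Corollary 1.** *Let $n=K$, $2\le w\le\log K$ and $K\le N\le2^K$, and put $\nu=\log N/\log K$. For every sufficiently large constant $A$, the number of passes needed for exact mining with $K^A$ bits is*
$$\Theta(\min\{\log w,\ \nu\})\ \text{ in arbitrary order},\qquad\Theta(\log(1+\min\{w,\nu\}))\ \text{ in random order}.$$
*In particular, both are $\Theta(\log\log K)$ when $w=\lfloor\log K\rfloor$ and $N\ge K^w$.*

*Proof.* Here $\log m=\Theta(w\log K)$, so $\log M/\log K=\Theta(\min\{\nu/p,\,w^{1/p}\})$. This is bounded exactly when $p=\Omega(\min\{\nu,\log w\})$. The first claim follows from Theorems 1 and 2, since $\log N\le K$. The second follows from Theorems 3 and 4, since $J=\Theta(\log(1+\min\{w,\nu\}))$. □

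## 6 Conclusions

We determined the memory needed to mine the top-$K$ frequent itemsets for every number of passes and every accuracy, up to polynomial factors and an arbitrarily small loss in the exponent. Two methods together attain the optimum: progressive sampling around a small family of anchors, and combining levels at a geometric rate. With polynomial memory the number of passes must grow with the output size, even on shuffled data, although it grows only as $\log\log K$.

Our results are worst-case and asymptotic. We did not optimize the factors polynomial in $n$ and $K$, and we did not evaluate the algorithms experimentally. The exact number of passes needed with memory nearly linear in $nK$ remains open. So does the random-order tradeoff when $n$ and $K$ are not polynomially related.

## References

1. R. Agrawal, R. Srikant. Fast algorithms for mining association rules. VLDB, 1994.
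2. J.-F. Boulicaut, A. Bykowski, C. Rigotti. Free-sets: a condensed representation of Boolean data for the approximation of frequency queries. *Data Min. Knowl. Discov.* 7, 2003.
3. S. Brin, R. Motwani, J. D. Ullman, S. Tsur. Dynamic itemset counting and implication rules for market basket data. SIGMOD, 1997.
4. A. Campagna, R. Pagh. On finding similar items in a stream of transactions. arXiv:1010.2371.
5. A. Chakrabarti, G. Cormode, A. McGregor. Robust lower bounds for communication and stream computation. *Theory of Computing* 12(10), 2016.
6. A. Chakrabarti, A. Wirth. Incidence geometries and the pass complexity of semi-streaming set cover. SODA, 2016.
7. F. Geerts, B. Goethals, J. Van den Bussche. A tight upper bound on the number of candidate patterns. ICDM, 2001. arXiv:cs/0112007.
8. S. Guha, A. McGregor. Stream order and order statistics: quantile estimation in random-order streams. *SIAM J. Comput.* 38, 2009.
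9. W. Hoeffding. Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58, 1963.
10. E. Liberty, M. Mitzenmacher, J. Thaler, J. Ullman. Space lower bounds for itemset frequency sketches. PODS, 2016.
11. J. I. Munro, M. S. Paterson. Selection and sorting with limited storage. *Theoret. Comput. Sci.* 12, 1980.
12. A. Pietracaprina, M. Riondato, E. Upfal, F. Vandin. Mining top-$K$ frequent itemsets through progressive sampling. *Data Min. Knowl. Discov.* 21, 2010. arXiv:1006.5235.
13. E. Price. Optimal lower bound for itemset frequency indicator sketches. arXiv:1410.2640.
14. M. Riondato, E. Upfal. Efficient discovery of association rules and frequent itemsets through sampling with tight performance guarantees. arXiv:1111.6937.
15. A. Savasere, E. Omiecinski, S. Navathe. An efficient algorithm for mining association rules in large databases. VLDB, 1995.
16. H. Toivonen. Sampling large databases for association rules. VLDB, 1996.
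17. D. Trabold, M. Boley, M. Mock, T. Horváth. In-stream frequent itemset mining with output proportional memory footprint. LWA, 2015.
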